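\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\key}{\kappa}
\newcommand{\qkey}{\mathfrak{Q}}
\newcommand{\Fund}{\mathfrak{F}}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\flatten}{\mathrm{flat}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\lswap}{\mathrm{lswap}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\fall}{\mathrm{fall}}
\newcommand{\flag}{\mathrm{flag}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Exact stability of quasi-key polynomials]{Composition words and the exact stability\\ of quasi-key polynomials}
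\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05E10}
\keywords{Quasi-key polynomials, slide polynomials, quasi-Schur functions, composition tableaux, stability}

\begin{abstract}
Assaf and Searles proved that quasi-key polynomials converge to quasi-Schur functions as zeros are prepended to the index, and they bounded the number of zeros after which the fundamental slide expansion stops growing. We give a closed formula for this number, for every quasi-key polynomial and every product of quasi-key polynomials, and we prove that new terms appear at every earlier step. The previous bound can be too large by almost the whole degree. We also refine the limit to an identity valid for each finite number of zeros. It comes from a positive rule for the quasi-key expansion of skew quasi-key polynomials, which lifts the Littlewood--Richardson rule of Bessenrodt, Luoto and van Willigenburg to the polynomial ring.
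\end{abstract}

\maketitle

\section{Introduction}

Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW11} split each Schur function into \emph{quasi-Schur functions} $QS_\alpha$, and these split further into fundamental quasisymmetric functions. Assaf and Searles \cite{AS18} found a counterpart of this picture in the polynomial ring. Their \emph{quasi-key polynomials} $\qkey_a$ lie between the key polynomials $\key_a$ and the fundamental slide polynomials $\Fund_a$, with nonnegative expansions at both steps, and they satisfy
\begin{equation}\label{e:limit}
\lim_{m\to\infty}\qkey_{0^m\times a}=QS_{\flatten(a)}.
\end{equation}
Here $0^m\times a$ is $a$ preceded by $m$ zeros, and $\flatten(a)$ is $a$ with its zeros deleted. Since then, Searles \cite{Sea20} has expanded $\qkey_a$ in Demazure atoms and multiplied it by Schur polynomials, Mason and Searles \cite{MS21} have indexed its slide expansion by standard fillings, and Monical, Pechenik and Searles \cite{MPS21} have carried \eqref{e:limit} into $K$-theory.

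How quickly is the limit reached? Let $N_m$ be the number of terms, with multiplicity, in the slide expansion of $\qkey_{0^m\times a}$. It eventually equals the number of standard composition tableaux of shape $\flatten(a)$. For \emph{key} polynomials, the analogous count increases strictly up to an explicit point $\eta(a)$ and is then constant \cite[\S5]{AS18}. Results of this kind are also known for the slide expansion of a Schubert polynomial \cite{AS17} and for the Schubert expansion of a product of two Schubert polynomials \cite{HW24}. A quasi-key polynomial inherits $\eta(a)$ as an upper bound \cite[\S4.3]{AS18}. To our knowledge, no better bound was known, nor was it known whether $N_m$ can pause and then grow again.

Our main result, Theorem~\ref{thm:main}, settles both points. Let $a$ have nonzero parts $\alpha_1,\dots,\alpha_\ell$ in positions $p_1<\dots<p_\ell$. For $j\le i$, let $\asc(j,i)$ be the number of $t$ with $j\le t<i$ and $\alpha_t<\alpha_{t+1}$. For $i\le j$, let $\mu_{ij}$ be the greatest length of a strictly increasing subsequence of $\alpha_i,\dots,\alpha_j$ that uses the last term. Set
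\begin{equation}\label{e:nrho}
n_i=|\alpha|-\sum_{j>i}\mu_{ij},\qquad
\rho_i=\max\Bigl(\{\alpha_j+\asc(j,i)\}_{j\le i}\cup\{\alpha_j-\mu_{ij}+1\}_{j>i}\Bigr),
\end{equation}
and
\begin{equation}\label{e:xi}
\xi(a)=\max_{1\le i\le \ell}\,(n_i-\rho_i+1-p_i).
\end{equation}
We prove that, for every $a$ and every $m\ge0$,
\[
N_m<N_{m+1}\quad\text{if and only if}\quad m<\xi(a).
\]
The gain over $\eta(a)$ can be large. In degree $\binom{\ell+1}{2}$ there is an $a$ with $\xi(a)=0$ and $\eta(a)=\binom{\ell-1}{2}$.

The result extends to products. These need not be quasi-key positive, since a product of key polynomials need not even be atom positive \cite{Hod26}, but they are always slide positive \cite{AS17}. Theorem~\ref{thm:product} gives the exact stability point of any product of quasi-key polynomials, and Corollary~\ref{cor:keys} shows that growth remains strict when key polynomials are allowed as factors.

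We also strengthen \eqref{e:limit} in a second way. The limit sees only the first $m$ variables of $\qkey_{0^m\times a}$. Corollary~\ref{cor:finite} describes the entire polynomial as a positive combination, independent of $m$, of quasi-Schur polynomials in those variables times quasi-key polynomials in the rest. This follows from Theorem~\ref{thm:skew}, a positive rule for \emph{skew quasi-key polynomials}. That rule lifts the expansion of skew quasi-Schur functions due to Bessenrodt, Luoto and van Willigenburg \cite{BLvW11}, much as Reiner and Shimozono \cite{RS95} lifted the classical Littlewood--Richardson rule to flagged skew Schur functions.

Throughout, we record a composition tableau by the sequence of columns in which its cells are added. The stability point then becomes the answer to a scheduling problem for these words, and strict growth follows from their connectivity under adjacent exchanges. Sections~\ref{sec:growth} and~\ref{sec:exact}, which contain the main result, are elementary and can be read directly after Section~\ref{sec:words}.

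\section{Composition words}\label{sec:words}

\subsection{States and labelings}

Fix a strong composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$, drawn with row $1$ at the bottom.

\begin{definition}
A \emph{state} is a vector of $\ell$ nonnegative integers, viewed as row lengths, whose zeros precede its positive entries. The letter $1$ \emph{creates} the highest empty row, giving it length $1$. A letter $c\ge2$ \emph{advances} the lowest row of length $c-1$ to length $c$. If the required row does not exist, the letter does not act. Let $W(\gamma,\alpha)$ be the set of words whose letters, applied from left to right, carry the state $\gamma$ to $\alpha$. Put $W(\alpha)=W(0,\alpha)$.
\end{definition}

These words are the column sequences of the standard composition tableaux of skew shape $\alpha/\!/\gamma$ \cite[Proposition~2.11]{BLvW11}. For example, Figure~\ref{fig:words} lists $W(2,3,2)$.

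A \emph{descent} of $w=w_1\cdots w_n$ is an index $t$ with $w_t\ge w_{t+1}$, and $\des(w)$ counts the descents. The \emph{runs} of $w$ are its maximal strictly increasing factors, and $\beta(w)$ lists their lengths from right to left. A \emph{labeling} of $w$ is a sequence $f_1\ge\dots\ge f_n\ge1$ with $f_t>f_{t+1}$ at every descent. Its monomial is $x_{f_1}\cdots x_{f_n}$. Writing $f_t$ in the cell added by $w_t$ identifies labeled words with semistandard composition tableaux \cite[Proposition~2.15]{BLvW11}. Thus the labeled words of $W(\alpha)$ generate $QS_\alpha$.

For a labeled word $T$ of $W(\alpha)$, let $\theta(T)$ be the weak composition in which $\alpha_i$ occupies the position given by the label of the letter creating row $i$. Let $\lswap(a)$ be the set of weak compositions reachable from $a$ by repeatedly exchanging parts $a_i<a_j$ with $i<j$. We use the following known formulas.

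\begin{theorem}[\cite{Mas09,HLMvW11}, {\cite[\S3.1]{Sea20}}]\label{thm:known}
The Demazure atom $\atom_b$ is generated by the labeled words $T$ with $\theta(T)=b$. Moreover
\[
\key_a=\sum_{b\in\lswap(a)}\atom_b,\qquad \qkey_a=\sum_{b}\atom_b,
\]
where in the second sum $\flatten(b)=\flatten(a)$ and each nonzero part of $b$ lies weakly left of the corresponding part of $a$.
\end{theorem}

\subsection{Flagged shapes}

\begin{definition}
A \emph{flagged shape} $\Theta=(\gamma,\alpha;p,k)$ consists of a state $\gamma\neq\alpha$ with $W(\gamma,\alpha)\ne\varnothing$ and integers $p_1\le\dots\le p_{\ell_0}\le k$, where $\ell_0$ is the number of empty rows of $\gamma$. In a word of $W(\gamma,\alpha)$, the letter creating row $i$ has \emph{flag} $p_i$, and every letter $c\ge2$ has flag $k$. The \emph{skew quasi-key polynomial} $\qkey_\Theta$ is generated by the labeled words of $W(\gamma,\alpha)$ in which no label exceeds the flag of its letter. Adding $m$ to all flags gives $0^m\times\Theta$.
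\end{definition}

We identify a nonzero weak composition $a$, having parts $\alpha$ in positions $p$, with the flagged shape $(0,\alpha;p,p_\ell)$. By Theorem~\ref{thm:known}, the two meanings of $\qkey_a$ agree. We also allow \emph{virtual} weak compositions, whose positions are arbitrary integers. If a nonzero part of $b$ has position at most $0$, then $\qkey_b=\Fund_b=0$.

\subsection{Slide expansion of a product}

Let $b$ have nonzero parts $r_1,\dots,r_s$ in positions $q_1>\dots>q_s$. The slide polynomial $\Fund_b$ of \cite{AS17} is generated by the weakly decreasing sequences of positive integers made of consecutive blocks of sizes $r_1,\dots,r_s$, with strict decreases between blocks and with the $j$th block bounded by $q_j$. The nonzero slide polynomials form a basis of $\mathbb{Z}[x_1,x_2,\dots]$.

Now fix flagged shapes $\Theta^1,\dots,\Theta^r$. A \emph{shuffle} is an interleaving of words $w^1,\dots,w^r$, one for each shape, in which every letter remembers its factor. Give the $j$th occurrence of $c$ in $w^g$ the \emph{rank} $(\flag,\,g,\,c,\,-j)$, and compare ranks lexicographically. The set of ranks does not depend on the chosen words, so all shuffles are permutations of one totally ordered set. We define descents, runs and labelings of shuffles using ranks. For two letters of one factor, the earlier has the larger rank exactly when it is weakly larger as an integer. Hence these notions agree with the previous ones when $r=1$.

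\begin{definition}
Let the shuffle $w$ have runs $R_1,\dots,R_s$, whose first letters have flags $\phi_1,\dots,\phi_s$. Put $q_1=\phi_1$ and $q_j=\min(\phi_j,q_{j-1}-1)$. Let $b(w)$ be the virtual weak composition with $|R_j|$ in position $q_j$. The \emph{depth} of $w$ is $\dep(w)=1-q_s$.
\end{definition}

Flags weakly increase along a run. So, writing $w_{\ge z}$ for the suffix that starts at the letter $z$, we have
\begin{equation}\label{e:depth}
\dep(w)=\max_{z}\bigl(1+\des(w_{\ge z})-\flag(z)\bigr).
\end{equation}

The next lemma is a routine extension of the standard filling formula of \cite{MS21}. Its use of colored shuffles follows \cite{AS17,HW24}.

\begin{lemma}\label{lem:slide}
For every integer $m$,
\[
\prod_{g=1}^r\qkey_{0^m\times\Theta^g}=\sum_{w}\Fund_{0^m\times b(w)},
\]
summed over all shuffles. The number $N_m$ of nonzero terms is the number of shuffles of depth at most $m$.
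\end{lemma}

\begin{proof}
Shifting all flags preserves the order of ranks, so we may take $m=0$. Given one labeled word for each factor, sort all letters by decreasing label, breaking ties by increasing rank. This preserves the order within each factor and is a bijection onto labeled shuffles. Along a run, labels weakly decrease and flags weakly increase, so only the flag of the first letter matters. Since labels drop strictly between runs, the flag conditions say exactly that the labels on $R_j$ are at most $q_j$. These labelings generate $\Fund_{b(w)}$, which is nonzero exactly when $q_s\ge1$.
\end{proof}

We call the largest depth of a shuffle the \emph{stability point} of the product. It is the least integer $m$ at which all terms are present, and it may be negative.

\begin{figure}[ht]
\[
\begin{array}{l|c|c}
w & 0^2\times b(w) & \dep(w)\\ \hline
12\;123\;12 & (0,0,2,3,2) & 0\\
12\;12\;13\;2 & (0,1,2,2,2) & 1\\
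1\;12\;23\;12 & (0,2,2,2,1) & 1\\
1\;123\;12\;2 & (0,1,2,3,1) & 1\\
1\;123\;2\;12 & (0,2,1,3,1) & 1\\
1\;12\;2\;13\;2 & (1,2,1,2,1) & 2\\
1\;12\;13\;2\;2 & (1,1,2,2,1) & 2
\end{array}
\]
\caption{\label{fig:words}The words for $a=(2,3,2)$, split into runs. Here $N_0=1$, $N_1=5$ and $N_2=7$.}
\end{figure}

\section{Skew quasi-key polynomials}\label{sec:skew}

\subsection{Quasi-key expansion}

A \emph{reverse tableau} has weakly decreasing rows and strictly decreasing columns. Let $\lambda=\sort(\alpha)$ be the partition rearranging $\alpha$, and fix $\gamma$. Sorting columns is a bijection from the labeled words that carry $\gamma$ to rearrangements of $\alpha$ onto the reverse tableaux of shape $\lambda/\sort(\gamma)$ \cite[Proposition~2.17]{BLvW11}. We identify the two, and we equip reverse tableaux with the usual crystal operators on reading words. We need three known facts.

\begin{enumerate}
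\item[(C1)] The reverse tableaux of shape $\lambda$ with entries at most $n$ form the $\mathfrak{gl}_n$-crystal $B(\lambda)$. Its Demazure crystals are the sets $\{T:\theta(T)\in\lswap(a)\}$, where $a$ runs over the rearrangements of $\lambda$ of length $n$ \cite{LS90,Kas93,Mas09}.
\item[(C2)] For $k\le n$, a Demazure crystal of $B(\lambda)$ meets each connected component for the operators of $\mathfrak{gl}_k$ in the empty set or in a Demazure crystal of that component. See \cite[\S4]{BMP24}, where this is derived from \cite{Jos03,LLM02}.
\item[(C3)] Jeu de taquin rectification $\rect$ preserves weights, commutes with standardization, and maps each connected component of a crystal of skew tableaux isomorphically onto some $B(\nu)$ \cite{Ful97,BS17}.
\end{enumerate}

By (C3), the rectified shape of a labeled word depends only on the word $w$. Denote it by $\nu(w)$.

\begin{definition}
A word $w\in W(\gamma,\alpha)$ is \emph{frank} if $\sort(\beta(w))=\nu(w)$.
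\end{definition}

By Greene's theorem, this says that for each $j$ no union of $j$ strictly increasing subsequences of $w$ is larger than the union of its $j$ longest runs. The notion is due to Lascoux and Sch\"utzenberger \cite{LS90}.

\begin{theorem}\label{thm:skew}
For every flagged shape $\Theta=(\gamma,\alpha;p,k)$,
\[
\qkey_\Theta=\sum_{\substack{w\in W(\gamma,\alpha)\\ w\text{ frank}}}\qkey_{b(w)}.
\]
\end{theorem}

\begin{proof}
Both sides vanish if $k\le0$, so let $k\ge1$. Consider the $\mathfrak{gl}_k$-crystal of reverse tableaux of shape $\lambda/\sort(\gamma)$ with entries at most $k$. Let $X$ be the subset that generates $\qkey_\Theta$. Partition the crystal into \emph{classes}, putting $T$ and $T'$ in one class if they lie in the same component and $\theta(\rect\,T)=\theta(\rect\,T')$. By (C3) and Theorem~\ref{thm:known}, each class generates an atom.

We claim that $X$ is a union of classes. Let $U$ be the composition tableau of shape $\gamma$ whose row $j$ is filled with $k+j$. Following the labeled word of $U$ by that of $T$ gives a tableau $UT\in B(\lambda)$ with entries at most $k+\ell$, and the operators of $\mathfrak{gl}_k$ act on $UT$ through $T$. Suppose that $T$ and $T'$ are in one class. By (C1) and (C3), they lie in the same Demazure crystals of their component. By (C2), $UT$ and $UT'$ lie in the same Demazure crystals of $B(\lambda)$. By (C1) again, $\theta(UT)=\theta(UT')$. But $\theta(UT)$ records the final state of the word of $T$ and the labels of its letters $1$, so it determines whether $T\in X$. The claim follows.

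Call $T$ \emph{extremal} if its weight rearranges the shape of $\rect\,T$. If $b$ rearranges $\nu$, there is exactly one tableau of shape $\nu$ and weight $b$. It is the composition tableau with constant rows, and $\theta$ takes the value $b$ on it. So each class contains exactly one extremal tableau, and
\[
\qkey_\Theta=\sum_{T\in X\text{ extremal}}\atom_{\wt(T)}.
\]

It remains to find the extremal labelings of a word $w$. A labeling that is constant on runs has a weight flattening to $\beta(w)$, so $\nu(w)$ dominates $\sort(\beta(w))$. Any other labeling has a weight that properly refines $\beta(w)$, and its sorted weight is strictly lower in dominance order. Hence a labeling is extremal exactly when $w$ is frank and the labels are constant on runs. Such a labeling respects the flags exactly when the label of $R_j$ is at most $q_j$ for all $j$. By Theorem~\ref{thm:known}, the corresponding atoms sum to $\qkey_{b(w)}$.
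\end{proof}

For example, let $\gamma=(0,0,1)$, $\alpha=(2,3,2)$, $p=(1,3)$ and $k=4$. Three of the seven words are frank, namely $2\,123\,12$, $123\,2\,12$ and $123\,12\,2$. The last has positive depth and contributes zero. Therefore
\[
\qkey_\Theta=\qkey_{2031}+\qkey_{213}=\Fund_{2031}+\Fund_{213}+\Fund_{222}.
\]

\subsection{The limit as a constant term}

Let $a$ have parts $\alpha$ in positions $p$. For a state $\gamma$, let $a(\gamma)$ have $\gamma_j$ in position $p_j$ for each $j$, and let $a(\gamma)-k$ be its shift to the left by $k$ places. Empty words are frank, and empty shapes contribute the factor $1$.

\begin{corollary}\label{cor:finite}
For every $k\ge1$,
\begin{equation}\label{e:branch}
\qkey_a=\sum_{\gamma}\ \sum_{\substack{w\in W(\gamma,\alpha)\\ w\text{ frank}}}\qkey_{b(w)}(x_1,\dots,x_k)\;\qkey_{a(\gamma)-k}(x_{k+1},x_{k+2},\dots),
\end{equation}
where $b(w)$ is computed from the flags $\min(p_i,k)$ and $k$. In particular, for every $m\ge1$,
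\begin{equation}\label{e:finite}
\qkey_{0^m\times a}(y_1,\dots,y_m,x_1,x_2,\dots)=\sum_{\gamma}\ \sum_{\substack{w\in W(\gamma,\alpha)\\ w\text{ frank}}}QS_{\beta(w)}(y_1,\dots,y_m)\;\qkey_{a(\gamma)}(x_1,x_2,\dots).
\end{equation}
\end{corollary}

\begin{proof}
Cut each labeled word counted by $\qkey_a$ after its last label exceeding $k$, and let $\gamma$ be the state at the cut. For fixed $\gamma$ the two pieces are independent. The prefixes generate the second factor in \eqref{e:branch}. The suffixes generate a skew quasi-key polynomial with the stated flags, to which Theorem~\ref{thm:skew} applies.

For \eqref{e:finite}, apply \eqref{e:branch} to $0^m\times a$ with $k=m$. All flags of the suffix are then equal to $m$, so $b(w)$ occupies the positions $m,m-1,\dots$. Hence $\qkey_{b(w)}=QS_{\beta(w)}(y_1,\dots,y_m)$.
\end{proof}

The terms of \eqref{e:finite} with $\gamma=0$ add up to $QS_\alpha(y_1,\dots,y_m)$. Thus \eqref{e:limit} is the constant term of \eqref{e:finite} in the variables $x$. Letting all flags tend to infinity in Theorem~\ref{thm:skew} recovers the quasi-Schur positivity of skew quasi-Schur functions \cite[\S3]{BLvW11}.

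\section{Growth of slide expansions}\label{sec:growth}

\subsection{Admissible states}

We first describe the states from which $\alpha$ can be reached.

\begin{definition}
A state $\delta$ is \emph{admissible} if $\delta_i\le\alpha_i$ for all $i$, and $\delta_i<\delta_j$ whenever $i<j$, $\delta_i>0$ and $\alpha_i<\alpha_j$. Row $i$ is \emph{unfinished} if $\delta_i<\alpha_i$. If $\delta\ne\alpha$ and $M$ is the greatest length of an unfinished row, then $M+1$ is the \emph{greedy letter} at $\delta$.
\end{definition}

The following test is immediate from the definition.
\begin{itemize}
\item[$(*)$] If a letter acts on an unfinished row $i$ of an admissible state $\delta$, the new state is admissible unless some $j>i$ has $\delta_j=\delta_i+1$ and $\alpha_j>\alpha_i$.
\end{itemize}

\begin{lemma}\label{lem:admissible}
The greedy letter carries an admissible state $\delta\neq\alpha$ to an admissible state. Moreover, $W(\delta,\alpha)\ne\varnothing$ if and only if $\delta$ is admissible.
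\end{lemma}

\begin{proof}
Let the greedy letter $M+1$ act on row $i$. If $M=0$, then row $i$ is unfinished. If $M>0$, then $i$ is the lowest row of length $M$. Were it finished, an unfinished row $j>i$ of length $M$ would have $\alpha_i<\alpha_j$ and $\delta_i=\delta_j$, contradicting admissibility. So row $i$ is unfinished in both cases. Any row $j$ of length $M+1$ is finished, so $\alpha_j=M+1\le\alpha_i$, and $(*)$ gives the first statement. Iterating shows that $\alpha$ can be reached from any admissible state.

Conversely, no row ever shrinks. Also, if $i<j$ and $\delta_i\ge\delta_j>0$, then this inequality persists, because row $j$ cannot advance while row $i$ has the same length. Hence every state from which $\alpha$ can be reached is admissible.
\end{proof}

\subsection{Exchanges}

An \emph{exchange} transposes two adjacent unequal letters of a word. Other moves on composition tableaux have been studied in connection with $0$-Hecke modules \cite{TvW15} and crystal skeletons \cite{BDMS26}. An exchange may alter the rows to which later cells are added, and we ask only that the final state be preserved.

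\begin{lemma}\label{lem:connected}
Any two words of $W(\delta,\alpha)$ are joined by a sequence of exchanges within $W(\delta,\alpha)$.
\end{lemma}

\begin{proof}
We use induction on the length of the words. By induction, words with the same first letter are joined. Let $y$ be the greedy letter at $\delta$, and suppose that some word begins with $c\ne y$. Then $c<y$. It suffices to find a word $v$ such that $cyv$ and $ycv$ both lie in $W(\delta,\alpha)$.

Let $c$ act on row $i$ of $\delta$, let $y$ act on row $j$, and write $\e_i,\e_j$ for unit vectors. The state $\delta+\e_i$ is admissible. Its greedy letter is still $y$, since row $j$ is still unfinished and $c\le y-1$.

Suppose first that $y\ge c+2$, or that $y=c+1$ and $j<i$. Then $cy$ and $yc$ both lead to $\delta+\e_i+\e_j$. This state is admissible by Lemma~\ref{lem:admissible}, so it can be completed by some $v$.

Suppose next that $y=c+1$ and $i<j$. Then $cy$ leads to $\delta+2\e_i$, which is admissible by Lemma~\ref{lem:admissible}. A further $y$ advances row $j$. The rows above $j$ are the same as in $\delta$, where advancing row $j$ passes the test $(*)$. So $\delta+2\e_i+\e_j$ is admissible. The word $ycy$ acts on rows $j,i,i$ in turn and reaches this same state. We take $v$ to be $y$ followed by any completion of it.
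\end{proof}

\begin{lemma}\label{lem:lipschitz}
If two shuffles differ by a transposition of adjacent letters, their depths differ by at most one.
\end{lemma}

\begin{proof}
By \eqref{e:depth}, it suffices to show that each $\des(w_{\ge z})$ changes by at most one. Let the factor $u\,y\,y'\,v$ become $u\,y'\,y\,v$, where $y<y'$ in rank and the letters $u,v$ may be absent. Write $[P]$ for $1$ if $P$ holds and for $0$ if it fails or involves an absent letter. If $z$ follows the transposed pair, nothing changes. If $z$ precedes the pair, the change is
\[
1-\bigl([u>y]-[u>y']\bigr)-\bigl([y'>v]-[y>v]\bigr).
\]
If $z=y$, it is $-([y'>v]-[y>v])$. If $z=y'$, it is $1-([y'>v]-[y>v])$. Each difference in parentheses is $0$ or $1$.
\end{proof}

\subsection{Strict growth}

\begin{theorem}\label{thm:interval}
For any flagged shapes $\Theta^1,\dots,\Theta^r$, the depths of their shuffles form an interval of integers. Thus, once $N_m$ is positive, it increases strictly until the stability point. If all the shapes are virtual weak compositions, the least depth is $1-p$, where $p$ is the lowest position of a nonzero part in any of them.
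\end{theorem}

\begin{proof}
By transposing adjacent letters from different factors, we can turn any shuffle into a concatenation $w^1\cdots w^r$. By Lemma~\ref{lem:connected}, any two concatenations are joined by exchanges inside the factors. An exchange involves unequal letters, so each letter keeps its rank. Lemma~\ref{lem:lipschitz} now gives the interval property.

For the last statement, every depth is at least $1-p$ by \eqref{e:depth}. When $m=1-p$, all shifted positions are positive. The product is then nonzero, so $N_m>0$.
\end{proof}

The next corollary extends the strict growth theorem of \cite[\S5]{AS18} from one key polynomial to arbitrary products.

\begin{corollary}\label{cor:keys}
Consider a product of key and quasi-key polynomials, and prepend $m\geq0$ zeros to every index. If the number of terms in the slide expansion is the same for $m$ and $m+1$, then it is the same for all larger values.
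\end{corollary}

\begin{proof}
For a weak composition $a$, let $P_{c,t}$ be the $t$th largest element of $\{i:a_i\ge c\}$, for $c\ge1$ and all $t$ for which this exists. By the tableau criterion for Bruhat order \cite[\S2.6]{BB05}, a rearrangement $b$ of $a$ lies in $\lswap(a)$ exactly when each $P_{c,t}$ computed for $b$ is at most the one computed for $a$.

For a rearrangement $\alpha$ of $\flatten(a)$, let $j(c,t)$ be the $t$th largest $j$ with $\alpha_j\ge c$. Let $a_\alpha$ be the virtual weak composition with $\alpha_i$ in position
\[
\min\{P_{c,t}-j(c,t)+i\ :\ j(c,t)\ge i\}.
\]
These are the largest strictly increasing positions that satisfy the criterion. So Theorem~\ref{thm:known} gives the key expansion of \cite{AS18} in the form
\begin{equation}\label{e:key}
\key_{0^m\times a}=\sum_\alpha\qkey_{0^m\times a_\alpha}\qquad(m\ge0).
\end{equation}
Transposing adjacent parts of $\alpha$ changes each $j(c,t)$ by at most one. It therefore changes the lowest position of $a_\alpha$ by at most one.

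Expand every key factor by \eqref{e:key}. By Theorem~\ref{thm:interval}, each resulting product contributes an interval of depths. By the previous paragraph, the left endpoints of these intervals form an interval themselves, so the union of the intervals is an interval. It contains a nonpositive integer, because the original product is nonzero. Hence the positive depths that occur form an initial segment of the positive integers.
\end{proof}

\section{The exact stability point}\label{sec:exact}

\subsection{Words with the most descents}

A \emph{fall} of a word is a maximal factor in which every adjacent pair is a descent. If a nonempty word $u$ has $\fall(u)$ falls, then
\[
\des(u)=|u|-\fall(u).
\]
In view of \eqref{e:depth}, we want the suffix that begins with the creation of a given row to be long and to have few falls. The next lemma shows that the numbers in \eqref{e:nrho} give the best compromise.

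\begin{lemma}\label{lem:schedule}
Fix $1\le i\le\ell$. For $w\in W(\alpha)$, let $u$ be the suffix starting with the letter that creates row $i$, and put $e=n_i-|u|$. Then
\[
e\ge0\qquad\text{and}\qquad\fall(u)\ge\rho_i-e.
\]
Moreover, some $w\in W(\alpha)$ has $|u|=n_i$ and $\fall(u)=\rho_i$.
\end{lemma}

\begin{proof}
Let $\delta$ be the state just after row $i$ is created. It is admissible, so it increases strictly along every strictly increasing subsequence of $\alpha_i,\dots,\alpha_\ell$. Thus $\delta_j\ge\mu_{ij}$ for $j>i$. Since $|u|=|\alpha|-\sum_{j>i}\delta_j$, we get $e=\sum_{j>i}(\delta_j-\mu_{ij})\ge0$.

The letters acting on one row increase strictly, so a fall adds at most one cell to each row. The first fall of $u$ consists of $1$s, so it adds nothing above row $i$. Hence for $j>i$,
\[
\fall(u)\ge1+\alpha_j-\delta_j\ge\alpha_j-\mu_{ij}+1-e.
\]
For $j\le i$, let row $j$ be created in fall number $t_j$ of $u$. Then $t_i=1$, and $t_j\ge t_{j+1}$ for $j<i$. If $\alpha_j<\alpha_{j+1}$, admissibility forces a letter $2$ to advance row $j+1$ before row $j$ is created, so $t_j>t_{j+1}$. Therefore $t_j\ge1+\asc(j,i)$, and
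\[
\fall(u)\ge t_j+\alpha_j-1\ge\alpha_j+\asc(j,i).
\]
Together these bounds give $\fall(u)\ge\rho_i-e$.

We now construct an optimal word. For $j=\ell,\ell-1,\dots,i$ in turn, write $1\,2\cdots\mu_{ij}$. The last letter creates row $i$, since $\mu_{ii}=1$, and it is the first letter of $u$. We have reached the state $(0,\dots,0,\mu_{ii},\dots,\mu_{i\ell})$. This state is admissible, because $\mu_{ij}\le\alpha_j$, and $\mu_{ij}<\mu_{ij'}$ whenever $i\le j<j'$ and $\alpha_j<\alpha_{j'}$. Continue in rounds $t=1,2,\dots$, each having two phases.
\begin{enumerate}
\item If $t\ge2$, advance every nonempty unfinished row once. Take longer rows first, and take rows of equal length from bottom to top.
\item Create the rows $j<i$ with $\asc(j,i)=t-1$, from top to bottom.
\end{enumerate}
We check by induction that each phase is realized by letters and ends in an admissible state.

In phase (1), suppose it is the turn of row $j$, of length $c$. Rows of length $c-1$ have not yet moved. Any lower row that began the phase with length $c$ was unfinished, by admissibility, and so has already moved. Thus the letter $c+1$ does act on row $j$. Next let $j<j'$ be nonempty rows with $\alpha_j<\alpha_{j'}$. Row $j'$ was strictly longer before the phase. It either advanced or was already finished, and in both cases it is still strictly longer. So admissibility is preserved.

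In phase (2), the rows are created in the right order, because $\asc(j,i)$ weakly increases as $j$ decreases. By $(*)$, we must show that when row $j$ is created, each row $j'>j$ with $\alpha_{j'}>\alpha_j$ has length at least $2$. There are three cases.
\begin{itemize}
\item If $j'\le i$, then $\asc(j,i)>\asc(j',i)$. So row $j'$ was created in an earlier round and has since advanced.
\item If $j'>i$ and $\mu_{ij'}\ge2$, then row $j'$ had length at least $2$ from the start.
\item If $j'>i$ and $\mu_{ij'}=1$, then $\alpha_i\ge\alpha_{j'}>\alpha_j$. So $\asc(j,i)\ge1$, and row $j'$ advanced in phase (1) of round $2$, before row $j$ was created.
\end{itemize}

A row $j\le i$ is finished by round $\alpha_j+\asc(j,i)$, and a row $j>i$ by round $\alpha_j-\mu_{ij}+1$. So we reach $\alpha$ within $\rho_i$ rounds. Count the creation of row $i$ as part of round $1$. The letters of each round weakly decrease, so $\fall(u)\le\rho_i$. Since $|u|=n_i$, the lower bound gives equality.
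\end{proof}

For example, for $\alpha=(2,3,2)$ and $i=3$ the three rounds are $11$, $221$ and $32$. They form the sixth word in Figure~\ref{fig:words}.

\subsection{Quasi-key polynomials}

\begin{theorem}\label{thm:main}
Let $a$ be any nonzero weak composition, let $N_m$ be the number of terms in the slide expansion of $\qkey_{0^m\times a}$, and let $\xi=\max(\xi(a),0)$, with $\xi(a)$ as in \eqref{e:xi}. Then
\[
0<N_0<N_1<\dots<N_\xi=N_{\xi+1}=\dots=\#W(\flatten(a)).
\]
For $m\ge0$, the expansion of $\qkey_{0^{m+1}\times a}$ is the shift of that of $\qkey_{0^m\times a}$ if and only if $m\ge\xi(a)$.
\end{theorem}

\begin{proof}
Every letter $c\ge2$ has the same flag as the first letter of the word. So the maximum in \eqref{e:depth} is attained at a letter that creates a row. By Lemma~\ref{lem:schedule}, the suffix $u$ starting at the creation of row $i$ satisfies
\[
\des(u)=|u|-\fall(u)\le(n_i-e)-(\rho_i-e)=n_i-\rho_i,
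\]
with equality for some word. Hence the greatest depth is $\xi(a)$. By Theorem~\ref{thm:interval}, the depths are precisely the integers from $1-p_1\le0$ to $\xi(a)$. Now apply Lemma~\ref{lem:slide}.
\end{proof}

For example, $a=(2,3,2)$ has $(n_1,n_2,n_3)=(4,6,7)$ and $(\rho_1,\rho_2,\rho_3)=(2,3,3)$. So $\xi(a)=2$, in agreement with Figure~\ref{fig:words}, whereas $\eta(a)=3$.

\begin{corollary}\label{cor:least}
Let $\alpha$ be a strong composition, and put $d_i=n_i-\rho_i$.
\begin{enumerate}
\item We have $0\le d_1<\dots<d_\ell$. A quasi-key polynomial with parts $\alpha$ in positions $p$ has a stable slide expansion if and only if $p_i>d_i$ for all $i$.
\item The fundamental expansion of $QS_\alpha$ contains some $F_\beta$ with exactly $s$ parts if and only if
\[
\ell\le s\le|\alpha|+1-\max_j\bigl(\alpha_j+\asc(j,\ell)\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By the preceding proof, $d_i$ is the greatest number of descents in a suffix starting at the creation of row $i$. Any letter followed by $1$ gives a descent, so there is a descent between the creations of rows $i+1$ and $i$. This and Theorem~\ref{thm:main} give (1). For $a=\alpha$, the same observation shows that $\dep(w)=\des(w)+1-\ell$. These depths fill the interval from $0$ to $d_\ell+1-\ell$, and $\beta(w)$ has $\des(w)+1$ parts. This gives (2).
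\end{proof}

For example, for $\alpha=(1,2,\dots,\ell)$ we find $\mu_{ij}=j-i+1$ and $\rho_i=i$, so
\[
d_i=\binom i2+(\ell-i)(i-1).
\]
Placing the part $i$ in position $d_i+1$ gives a weak composition $a$ with $\xi(a)=0$. For $\ell=4$ it is $(1,0,0,2,0,3,4)$. Since $a_1>0$ and the nonzero parts increase, the bound of \cite{AS18} is
\[
\eta(a)=|a|-\max(a)+1-\ell=\binom{\ell-1}{2}.
\]

\subsection{Products}

Let $a^1,\dots,a^r$ be nonzero virtual weak compositions. Write $p^g_i$, $n^g_i$ and $\rho^g_i$ for the data of $a^g$, and write $p^g$ and $\rho^g$ for the values at its top row. For $h\ne g$, let $\varepsilon^h_{g,i}=1$ if $(p^h,h)>(p^g_i,g)$ lexicographically, and let $\varepsilon^h_{g,i}=0$ otherwise.

\begin{theorem}\label{thm:product}
The stability point of $\qkey_{a^1}\cdots\qkey_{a^r}$ is
\begin{equation}\label{e:product}
\max_{g,i}\Bigl(1-p^g_i+n^g_i+\sum_{h\ne g}|a^h|-\max\bigl(\{\rho^g_i\}\cup\{\rho^h+\varepsilon^h_{g,i}\}_{h\ne g}\bigr)\Bigr).
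\end{equation}
\end{theorem}

\begin{proof}
As in Theorem~\ref{thm:main}, only letters that create rows matter in \eqref{e:depth}. Let $z$ be the letter creating row $i$ of factor $g$. Put $L=n^g_i+\sum_{h\neq g}|a^h|$, and let $R$ be the inner maximum in \eqref{e:product}. We show that the greatest value of $\des(w_{\ge z})$ over all shuffles $w$ is $L-R$.

Deleting a letter from a word never increases the number of falls, and it decreases this number by at most one. The suffix $w_{\ge z}$ interleaves the suffix $u$ of $w^g$ starting at $z$ with suffixes $v^h$ of the words $w^h$, for $h\neq g$. Let $e_g=n^g_i-|u|$ and $e_h=|a^h|-|v^h|$, and let $E$ be the sum of these nonnegative numbers. Then $|w_{\ge z}|=L-E$. Lemma~\ref{lem:schedule} gives
\[
\fall(w_{\ge z})\ge\fall(u)\ge\rho^g_i-E.
\]
The first letter of $w^h$ creates its top row, so it outranks $z$ exactly when $\varepsilon^h_{g,i}=1$. Applying Lemma~\ref{lem:schedule} to that row gives
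\[
\fall(w_{\ge z})\ge\fall(zv^h)\ge\fall(zw^h)-e_h=\fall(w^h)+\varepsilon^h_{g,i}-e_h\ge\rho^h+\varepsilon^h_{g,i}-E.
\]
Hence $\des(w_{\ge z})\le(L-E)-(R-E)=L-R$.

For equality, use Lemma~\ref{lem:schedule} to choose $w^g$ optimal for row $i$ and each $w^h$ optimal for its top row. Begin the shuffle with the part of $w^g$ preceding $z$. Then, for $t=1,\dots,R$, merge the $t$th falls of $u$ and of the words $zw^h$ in decreasing order of rank, using $z$ only once. This preserves the order within each factor. The first merged block starts with $z$, because $z$ is the largest letter of each first fall. So $w_{\ge z}$ has $L$ letters and at most $R$ falls.
\end{proof}

For example, for $a^1=(2)$ and $a^2=(0,1)$ the two terms in \eqref{e:product} are $1$ and $0$. Indeed,
\[
\qkey_{2}\,\qkey_{01}=\Fund_{3}+\Fund_{21},\qquad
\qkey_{02}\,\qkey_{001}=\Fund_{03}+\Fund_{021}+\Fund_{12},
\]
and the second expansion has one term for each of the three shuffles.

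Finally, Theorem~\ref{thm:skew} and \eqref{e:key} write any product of key, quasi-key and skew quasi-key polynomials as a sum of products of virtual quasi-key polynomials, compatibly with prepending zeros. The stability point of such a product is therefore the largest value of \eqref{e:product} among the summands.

\end{document}
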